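\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bI}{\mathbb I}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title[Products of Zero-Dimensional Groups]{Products of Zero-Dimensional Topological Groups\\
Can Have Any Covering Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that monotonicity is the only constraint on the Kat\v etov covering dimensions of the finite
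products of a countable family of topological groups. In particular, for every $n\le\infty$, there are two
zero-dimensional groups, Lindel\"of in all finite powers, whose product has dimension exactly $n$, and every
nondecreasing sequence is the sequence of dimensions of the powers of a single zero-dimensional group. In
contrast, if one of two factors is metrizable, then the dimension of the product exceeds the sum of the
dimensions by at most~$1$. Strongly zero-dimensional groups with subgroups of all dimensions and a
zero-dimensional Lindel\"of space with infinite-dimensional free topological groups are also constructed.
\end{abstract}

\maketitle

We study the behavior of covering dimension under products of topological groups. As in \cite{Ch} and
\cite{Sip}, the symbol $\dim$ stands for \v Cech's covering dimension and $\dim_0$, for Kat\v etov's.

Shakhmatov \cite{88} asked whether $\dim_0(G\times H)\le \dim_0G+\dim_0H$ for all topological groups $G$
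and $H$ (see also \cite{A-vM}). This is so if the groups are precompact \cite{88} or if their product is
$\bR$-factorizable \cite{Rez}. Sipacheva \cite[Theorem~1]{Sip} showed that it is not so in general. She
found strongly zero-dimensional Boolean groups $G_1$ and $G_2$ with linear topologies such that $G_1$ is
Lindel\"of in all finite powers, $G_2$ is second-countable, and $\dim_0(G_1\times G_2)>0$. To our
knowledge, this is the strongest earlier result. It does not say how large the dimension of such a product
can be or whether the two factors can coincide.

We answer both questions, in ZFC, by describing all possible values of $\dim_0$ on the finite products of
countably many groups (Theorem~\ref{t1}). For example, given any $n\le\infty$, there is a Lindel\"of group
$G$ with $\dim_0G=0$ and $\dim_0G^2=n$. For $n\ge 2$, a second-countable factor cannot be retained: we prove
that
$$
\dim_0(X\times Y)\le\dim_0X+\dim Y+1
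$$
for every Tychonoff space $X$ and every metrizable, or even stratifiable, space $Y$ (Theorem~\ref{t2}).
Thus Sipacheva's product has dimension exactly~$1$. The two other theorems of \cite{Sip}, on free groups and
on subgroups, are strengthened in Theorems~\ref{t3} and~\ref{t4}. The latter also settles the question left
open in the last remark of \cite{Sip}.

For topological spaces, the product inequality was disproved by Wage \cite{Wage} and Przymusi\'nski
\cite{Prz}, and higher-dimensional versions of their examples were given by Tsuda \cite{Ts1,Ts2}. The
dimensions of powers of separable metrizable spaces and groups were studied in \cite{AK,Kul,Hat}. Our
auxiliary space is built, as in \cite{Prz}, by van Douwen's technique \cite{vD} combined with
$n$-cardinality \cite{Prz-n}. The proof of the Lindel\"of property follows \cite{Sip2}, the lower bound uses
a classical method for constructing totally disconnected spaces of high dimension (see \cite{RSW}), and the
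upper bound adapts the idea of Anderson and Keisler \cite{AK}. Our groups are topologized like the free
Boolean linear groups of \cite{GRS,Sip}, but they consist of finitely supported functions whose group of
values varies from point to point. This is what makes it possible to control each power separately.

\section{Preliminaries}

All spaces and groups are Tychonoff. We write $\omega$ for the set of nonnegative integers and $\cc$ for the
cardinality of the continuum. The space $\bR^n$ carries the maximum norm.

A family of sets has \emph{order at most $n$} if no point lies in more than $n+1$ of its members. The
inequality $\dim X\le n$ (respectively, $\dim_0X\le n$) means that each finite open (cozero) cover of $X$
has a finite open (cozero) refinement of order at most $n$. A space is \emph{zero-dimensional} if it has a
clopen base, \emph{strongly zero-dimensional} if its dimension $\dim_0$ is $0$, and \emph{submetrizable} if
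it has a coarser metrizable topology. A group is \emph{Boolean} if it satisfies the identity $g+g=0$. A group
topology is \emph{linear} if the open subgroups form a base at the identity; such a topology is
zero-dimensional.

We rely on the following known theorems.

\begin{theoremA}[{see \cite{Ch,EngD,Eng}; for (5), see \cite{Morita}}]
\label{tA}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] For every $X$, $\dim_0X=\dim\beta X$. If $X$ is normal, then $\dim_0X=\dim X$.
Zero-dimensional Lindel\"of spaces are strongly zero-dimensional.
\item[\textup{(2)}] If $Y$ is closed in $X$, then $\dim Y\le\dim X$. If $Y$ is a retract of $X$, then
$\dim_0Y\le\dim_0X$.
\item[\textup{(3)}] If a normal space $X$ is a countable union of closed subspaces with $\dim\le n$, then
$\dim X\le n$.
\item[\textup{(4)}] For nonempty separable metrizable spaces, $\dim$ is monotone with respect to subspaces
and $\dim(X\times Y)\le\dim X+\dim Y$. The set of points of $\bR^m$ with at most $n$ rational coordinates has
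dimension at most~$n$.
\item[\textup{(5)}] The same product inequality holds if $X$ is compact and $Y$ is paracompact.
\end{enumerate}
\end{theoremA}

\begin{theoremA}[{Brouwer; see \cite[Section~1.8]{EngD}}]
\label{tB}
Suppose that, for each $l\le n$, the cube $[-1,1]^n$ is the union of closed sets $K_l^+$ and $K_l^-$, where
$K_l^+$ misses the face $v_l=-1$ and $K_l^-$ misses the face $v_l=1$. Then
$\bigcap_l(K_l^+\cap K_l^-)\ne\varnothing$.
\end{theoremA}

\begin{theoremA}[{Mycielski, von Neumann; see \cite[Section~19.A]{Kech}}]
\label{tC}
If $Z$ is a nonempty Polish space without isolated points and $R\subset Z^2$ is meager, then $Z$ contains a
Cantor set no two distinct points of which form a pair in $R$. There is a Cantor set in $\bR$ which is
linearly independent over $\mathbb Q$.
\end{theoremA}

\begin{theoremA}[{see \cite[Section~1.7]{AT}}]
\label{tD}
Every continuous real-valued function on a dense subspace $Z$ of a product of second-countable spaces is the
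composition of the projection of $Z$ to a countable subproduct and a continuous function on the image of~$Z$.
\end{theoremA}

\begin{remark}
\label{r1}
If $\dim_0Z<n$ and $w\colon Z\to[-1,1]^n$ is continuous, then there is a continuous map
$\Phi\colon Z\to\bR^n\setminus\{0\}$ with $\|\Phi-w\|\le1/2$. Indeed, take a finite cover of order at most
$n-1$ by nonempty cozero sets $V_j$ with $\diam w(V_j)<1/4$ and a partition of unity $(p_j)$ such that $p_j$
vanishes outside $V_j$. Choose vectors $v_j$ within $1/4$ of $w(V_j)$ so that any $n$ or fewer of them are
linearly independent, and put $\Phi=\sum p_jv_j$.
\end{remark}

\section{Monotonicity is the Only Constraint\\ on the Dimensions of Products of Topological Groups}

For a set $I$, let $\omega^{(I)}$ be the set of finitely supported functions $I\to\omega$ with the pointwise
order. Given groups $G_i$, $i\in I$, and $b\in\omega^{(I)}$, we put $G^b=\prod_iG_i^{b_i}$. If $a\le b$, then
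$G^a$ is a retract of $G^b$. Hence $b\mapsto\dim_0G^b$ is a nondecreasing function vanishing at $0$. The
converse is also true.

\begin{theorem}
\label{t1}
Let $I$ be a nonempty countable set, and let $d\colon\omega^{(I)}\to\omega\cup\{\infty\}$ be a nondecreasing
function with $d(0)=0$. Then there are Boolean topological groups $G_i$, $i\in I$, such that
\begin{enumerate}
\item[\textup{(1)}] each $G_i$ is separable and submetrizable, and its topology is linear\textup;
\item[\textup{(2)}] $\dim_0G^b=d(b)$ and $\dim G^b\ge d(b)$ for every $b\in\omega^{(I)}$\textup;
\item[\textup{(3)}] $G^b$ is Lindel\"of whenever $d(b)=0$\textup;
\item[\textup{(4)}] all $G_i$ are subgroups of a separable Boolean group with linear topology which is
Lindel\"of in all finite powers.
\end{enumerate}
\end{theorem}

The cases $|I|=2$ and $|I|=1$ give the following statements.

\begin{corollary}
\label{c1}
For each $n\in\omega\cup\{\infty\}$, there are separable submetrizable Boolean groups $G_1$ and $G_2$ with
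linear topologies such that all finite powers of $G_1$ and of $G_2$ are Lindel\"of and strongly
zero-dimensional, while $\dim(G_1\times G_2)\ge\dim_0(G_1\times G_2)=n$.
\end{corollary}

\begin{corollary}
\label{c2}
For each sequence $0\le d_1\le d_2\le\dots\le\infty$ in $\omega\cup\{\infty\}$, there is a separable
submetrizable Boolean group $G$ with linear topology such that $\dim_0G^k=d_k$ for all $k\ge1$ and $G^k$ is
Lindel\"of whenever $d_k=0$.
\end{corollary}

The proof of the theorem requires some notation and five lemmas.

Fix a nonempty countable set $T$ and positive integers $n_t$, $t\in T$; they will be specified later. Put
$\bI_t=[-1,1]^{n_t}$. Let $P_t$ be the space of all sequences $(x_1,x_2,\dots)$ of rational points of
$\bI_t$, topologized as a power of a countable \emph{discrete} space. The topological sum
$P=\bigoplus_tP_t$ is a zero-dimensional Polish space.

A \emph{cell of level $r\ge0$} is the set $Q$ of all sequences in some $P_t$ with prescribed first $r$ terms.
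Its \emph{label} $\varphi(Q)\in\bI_t$ is the $r$th of these terms ($\varphi(P_t)=0$), and its
\emph{children} are the cells of level $r+1$ contained in it. The cells form a countable clopen base of $P$,
and any two of them are disjoint or nested. For distinct $x,y\in P_t$, we denote by $x\wedge y$ the smallest
cell containing $x$ and $y$.

Let $P^*$ be the set of those $x\in P$ which converge in the Euclidean metric, and let $f(x)$ be the limit of
$x$. The set $P^*$ and the map $f$ are Borel. We give $P^*$ the topology of the graph of $f$, that is, the
coarsest topology in which the traces of cells are open and $f$ is continuous on each $P^*\cap P_t$.
Considering eventually constant sequences, we see that nonempty open subsets of $P^*$ are infinite and that
the graph of $f|_{P^*\cap P_t}$ is dense in $P_t\times\bI_t$. For $U\subset P^*\cap P_t$, we put
$$
\Lambda(U)=f(U)\cup\{\varphi(x\wedge y): x,y\in U,\ x\ne y\}\subset\bI_t.
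$$

Take a Cantor set $K\subset\bR$ which is linearly independent over $\mathbb Q$. Shrinking $K$, we may assume
that its span does not contain $1$. Fix a continuous injection $\theta\colon P\to K$. For $x\in P^*$, let
$N(x)$ be the set of all $y\in P$ such that some coordinate of $f(x)$ has the form
$$
q+\theta(y)+v_1+\dots+v_r,\qquad\text{where } q\in\mathbb Q,\ r\ge0,\ v_1,\dots,v_r\in K.
$$
By independence, $N(x)$ is finite. The relation $y\in N(x)$ is Borel, because the pairs
$(q+v_0+\dots+v_r,\,v_0)$ with $q\in\mathbb Q$ and $v_i\in K$ form a $\sigma$-compact set. Distinct points
$x,y\in P^*$ are \emph{linked} if $y\in N(x)$ and $x\in N(y)$.

We call a set $E\subset P^k$ \emph{thin} if there is a countable $Y\subset P$ such that each point of $E$
has a coordinate in $Y$. For $k=0$, this means that $E$ is empty. The first lemma is due to Przymusi\'nski
\cite{Prz-n}; we include a proof for completeness.

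\begin{lemma}
\label{l1}
If $k\ge1$ and a Borel set $E\subset P^k$ is not thin, then $E$ contains $\cc$ points whose sets of
coordinates are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $h$ be a continuous map of $\omega^\omega$ onto $E$. Remove from $\omega^\omega$ all basic open sets with
thin image. Since countable unions of thin sets are thin, what remains is a nonempty closed set $Z$ each of
whose nonempty open subsets has nonthin image. Therefore, $Z$ has no isolated points, and the closed set of
all $(u,v)\in Z^2$ for which $h_i(u)=h_j(v)$ for some $i$ and $j$ has empty interior. Now apply
Theorem~\ref{tC}.
\end{proof}

\begin{lemma}
\label{l2}
If a closed set $L\subset P_t\times\bI_t$ projects onto $P_t$, then $(x,f(x))\in L$ for uncountably many
$x\in P^*\cap P_t$.
\end{lemma}

\begin{proof}
Given $y_0,y_1,\ldots\in P_t$, we find such an $x$ different from all $y_j$. For a cell $R\subset P_t$ of
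level $r$ and a closed cube $J\subset\bI_t$, let $R[J]$ be the set of sequences in $R$ all of whose terms
after the $r$th lie in $J$. This set is nonempty and closed. Starting with $R_0=P_t$ and $J_0=\bI_t$, we
construct cells $R_j$ and cubes $J_j$ such that $L$ meets $\{x\}\times J_j$ for each $x\in R_j[J_j]$.

Divide $J_j$ into $2^{n_t}$ closed cubes $J$ of half its size. The corresponding sets
$$
\{x\in R_j[J_j]: L\cap(\{x\}\times J)\ne\varnothing\}
$$
are closed and cover $R_j[J_j]$. Hence one of them, say that for $J=J_{j+1}$, has nonempty interior in
$R_j[J_j]$. It thus contains $R_{j+1}[J_j]$ for some cell $R_{j+1}\subsetneq R_j$ meeting $R_j[J_j]$, and we
can choose this cell so that $y_j\notin R_{j+1}$. Then $R_{j+1}[J_{j+1}]\subset R_j[J_j]$, and the required
condition holds for $j+1$.

The common point $x$ of the cells $R_j$ lies in all $R_j[J_j]$. So the sequence $x$ converges to the common
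point $v$ of the cubes $J_j$. As $L$ is closed and meets each $\{x\}\times J_j$, it contains $(x,v)$.
\end{proof}

A \emph{pattern} is a tuple $\pi=(\pi_1,\dots,\pi_k)\in\omega^k$, $k\ge1$. By $P^\pi$ we denote the product
whose $j$th factor is $P^*$ if $\pi_j=0$ and $P$ otherwise. A point $z\in P^\pi$ is \emph{admissible} if its
coordinates are pairwise distinct and no two coordinates $z_i$, $z_j$ with $\pi_i=\pi_j=0$ are linked.

\begin{lemma}
\label{l3}
There exist a map $\chi\colon P\to\omega$ and a space $X$, obtained by refining the topology of $P$, for
which the following conditions hold with $S=\chi^{-1}(0)$.
\begin{enumerate}
\item[\textup{(i)}] $S\subset P^*$, no two points of $S$ are linked, and some countable set $S^0\subset S$
is dense in both $P^*$ and $X$.
\item[\textup{(ii)}] At each point of $X\setminus S$, the cells containing it form a local base. Each
$s\in S\cap P_t$ has a decreasing base of open neighborhoods $U_r(s)\subset S\cap P_t$, $r\in\omega$, which
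are compact in $P$ and satisfy $\diam\Lambda(U_r(s))\to0$.
\item[\textup{(iii)}] Let $\pi\in\omega^k$ be a pattern, and let $A_0,A_1,\ldots\subset P^\pi$ be sets whose
$j$th projections lie in $S$ whenever $\pi_j=0$. Suppose that the set of admissible points belonging to the
closures of all $A_r$ in $P^\pi$ is not thin. Then there is a point $z$ with $\chi(z_j)=\pi_j$ for all $j$
which belongs to the closures of all $A_r$ in~$X^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a countable dense set $S^0\subset P^*$ point by point, taking each new point outside the sets $N(s)$
of the preceding points $s$. For $s\in S^0$, put $\chi(s)=0$ and $U_r(s)=\{s\}$.

A \emph{task} consists of a pattern $\pi$ and a sequence of countable sets $A_r\subset P^\pi$ such that the
set $E$ of admissible points belonging to the closures of all $A_r$ in $P^\pi$ is not thin. Note that $E$ is
Borel in $P^k$. There are at most $\cc$ tasks. List them in a sequence of length $\cc$ in which each task
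occurs cofinally often.

Before stage $\alpha<\cc$, the map $\chi$ is defined at no more than $|\alpha|+\omega$ points. Let $S^\alpha$
be the set of those at which it vanishes. We assume that no two points of $S^\alpha$ are linked and that each
$s\in S^\alpha\cap P_t$ is assigned a decreasing sequence of sets $U_r(s)\subset S^\alpha\cap P_t$ with the
following properties: they are compact in $P$, contain $s$, and meet $S^0$; every cell containing $s$
contains one of them; for each $x\in U_r(s)$, some $U_{r'}(x)$ is contained in $U_r(s)$; and
$\diam\Lambda(U_r(s))\to0$.

Consider the $\alpha$th task. We do nothing unless the $j$th projections of all $A_r$ lie in $S^\alpha$ for
all $j$ with $\pi_j=0$. If they do, we use Lemma~\ref{l1} to choose $z\in E$ having no coordinate in the
current domain of $\chi$ or in $\bigcup_{s\in S^\alpha}N(s)$, and we put $\chi(z_j)=\pi_j$. By this choice
and admissibility, no linked pair of zeros of $\chi$ appears. Take a sequence $z^m\to z$ in $P^\pi$ such that
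each $A_r$ contains $z^m$ for infinitely many $m$ and each $z^m$ lies in some $A_r$. If $\pi_j=0$, then
$z_j^m\in S^\alpha$, whence $z^m_j\ne z_j$. So we can also arrange that, for all such $j$, the cells
$z_j^m\wedge z_j$ are defined and their levels strictly increase with~$m$.

Fix $j$ with $\pi_j=0$ and write $s=z_j$ and $s_m=z_j^m$. Among the sets $U_r(s_m)$, choose a set $V_m$ which
lies in a child of $s_m\wedge s$ and has $\diam\Lambda(V_m)<2^{-m}$. Put
$$
U_r(s)=\{s\}\cup\bigcup_{m\ge r}V_m.
$$
The cells $s_m\wedge s$ shrink to $s$, so all the required properties are clear, except the last one. If
$x\in V_m$ and $y\in U_{m+1}(s)$, then $x\wedge y=s_m\wedge s$. Therefore,
$$
\Lambda(U_r(s))\subset\{f(s)\}\cup\bigcup_{m\ge r}\bigl(\Lambda(V_m)\cup\{\varphi(s_m\wedge s)\}\bigr).
$$
Here $f(s_m)\in\Lambda(V_m)$ and $f(s_m)\to f(s)$. Moreover, $\varphi(s_m\wedge s)\to f(s)$, because these
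labels eventually form a subsequence of the sequence $s$. Hence $\diam\Lambda(U_r(s))\to0$.

When the recursion is complete, we put $\chi=1$ at all remaining points. The cells and the sets $U_r(s)$ form
a clopen base of a topology satisfying (i) and (ii). In (iii), we may replace each $A_r$ by a countable subset
dense in it in the topology of $P^\pi$. Since $\cc$ has uncountable cofinality, the resulting task was acted
upon at some stage. The sequence $(z^m)$ chosen at that stage converges to $z$ in $X^k$, which proves~(iii).
\end{proof}

From now on, $S_t=S\cap P_t$ is regarded as a subspace of $X$. By (ii), $f$ is continuous on $S_t$.

\begin{lemma}
\label{l4}
Every continuous map $\Phi\colon S_t\to\bR^{n_t}$ with $\|\Phi-f\|\le1/2$ takes the value~$0$.
\end{lemma}

\begin{proof}
For $l\le n_t$, put $A_l^\pm=\{s\in S_t:\pm\Phi_l(s)\ge0\}$, and let $K_l^\pm$ be the closure in
$P_t\times\bI_t$ of the graph of $f|_{A_l^\pm}$. By (i), the graph of $f|_{S_t}$ is dense, so
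$K_l^+\cup K_l^-=P_t\times\bI_t$. The $l$th coordinate in $\bI_t$ is at least $-1/2$ on $K_l^+$ and at most
$1/2$ on $K_l^-$. Applying Theorem~\ref{tB} to each cube $\{x\}\times\bI_t$, we see that
$\bigcap_l(K_l^+\cap K_l^-)$ projects onto $P_t$. By Lemma~\ref{l2}, the closures of the sets $A_l^\pm$ in
$P^*$ have uncountably many common points. Condition (iii) with $\pi=(0)$ gives a point $s\in S_t$ lying in
the closures of all these sets in $X$. Then $\Phi(s)=0$.
\end{proof}

By a \emph{box} we mean a subspace $Z=Z_1\times\dots\times Z_k$ of $X^k$, $k\ge0$, with
$$
Z_j=Q_j\cap\chi^{-1}(C_j),
$$
where the $Q_j\subset P_{t_j}$ are pairwise disjoint cells and $0\in C_j\subset\omega$. An index $j$ is
\emph{special} if $C_j=\{0\}$. Let $n(Z)$ be the maximum of $n_{t_j}$ over the special indices $j$, and let
$n(Z)=0$ if there are none.

For a countable set $Y\subset P$, we give each $Z_j$ the coarsest topology in which the traces of all cells
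and of all sets $U_r(y)$ with $y\in Y\cap S$ are clopen and, if $j$ is special, $f$ is continuous. The product
of these topologies is denoted by $\mu_Y$. It is separable, metrizable, and coarser than the topology of $Z$,
and it increases with~$Y$.

\begin{lemma}
\label{l5}
Let $Z$ be a box.
\begin{enumerate}
\item[\textup{(1)}] If $Z$ has no special indices, then $Z$ is Lindel\"of.
\item[\textup{(2)}] $\dim(Z,\mu_Y)\le n(Z)$ for every countable $Y$.
\item[\textup{(3)}] $Z$ is normal, and each continuous real-valued function on $Z$ is $\mu_Y$-continuous for
some countable $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi_j\in C_j$ so that $\pi_j=0$ only for special $j$. All points of $Z$ are admissible for $\pi$,
and every $z\in\prod Q_j$ with $\chi(z_j)=\pi_j$ for all $j$ belongs to $Z$. The same applies to the
subproducts of~$Z$.

(1) We use induction on $k$, the case $k=0$ being trivial. Given an open cover of $Z$, let $O$ be the union
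of all traces on $Z$ of products of cells which are contained in members of the cover. Countably many members
cover $O$. By (ii), $O$ contains every $z\in Z$ with $\chi(z_j)=\pi_j$ for all $j$. Since $O$ is open in $Z$,
condition (iii) with all $A_r$ equal to $Z\setminus O$ shows that $Z\setminus O$ is thin. Hence
$Z\setminus O$ is covered by countably many sets $\{z\in Z:z_j=y\}$, which are Lindel\"of by the induction
hypothesis.

(2) Let $Z'$ be the set $Z$ with the topology defined like $\mu_Y$ but without the requirement on $f$. This
space is separable, metrizable, and zero-dimensional. For special $j$ and $l\le n_{t_j}$, put
$$
\psi_{jl}(z)=f_l(z_j)-\sum_{i\text{ special}}\theta(z_i).
$$
Since $\theta$ is continuous on $P$, the map $z\mapsto(z,(\psi_{jl}(z))_{j,l})$ embeds $(Z,\mu_Y)$ in
$Z'\times\bR^m$, where $m$ is the number of pairs $(j,l)$. If $\psi_{jl}(z)$ is rational, then
$z_i\in N(z_j)$ for all special $i$. For a given $z$, this cannot happen for two different $j$, because no two
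points of $S$ are linked. So at most $n(Z)$ of the numbers $\psi_{jl}(z)$ are rational, and
Theorem~\ref{tA}\,(4) applies.

(3) It suffices to show that any disjoint closed sets $A,B\subset Z$ have disjoint $\mu_Y$-closures for some
countable $Y$. Indeed, normality then follows from the metrizability of $\mu_Y$, and for a function $\Phi$ we
apply this assertion to all pairs $\{\Phi\le p\}$, $\{\Phi\ge q\}$ with rational $p<q$.

Let $J\subset\{1,\dots,k\}$, let $J'$ be its complement, and let $y\in Z_J=\prod_{j\in J}Z_j$. Fix a local
base $\{O_r(y):r\in\omega\}$ at $y$ in $Z_J$ whose members are products of traces of cells and of sets
$U_m(y_j)$. Put
$$
A_r(y)=\{z\in Z_{J'}:(y',z)\in A\text{ for some }y'\in O_r(y)\},
$$
and define $B_r(y)$ similarly. Let $E(y)$ be the set of all $z\in Z_{J'}$ belonging to the closures of all
$A_r(y)$ and $B_r(y)$ in $P^{\pi|J'}$. This set is thin. If $J'=\varnothing$, this holds because some
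$O_r(y)$ misses $A$ or $B$. If $J'\ne\varnothing$ and $E(y)$ is not thin, then (iii) gives a point
$z\in Z_{J'}$ lying in the closures of all $A_r(y)$ and $B_r(y)$ in $X^{J'}$. But then $(y,z)\in A\cap B$,
which is impossible.

In $\omega$ steps we construct a countable set $Y$ such that, for every $J$ and every $y\in Z_J\cap Y^J$, each
point of $E(y)$ has a coordinate in $Y$. Take any point of $Z$ and write it as $(y,z)$, where $y$ consists of
the coordinates lying in $Y$ and $z$, of the other ones. Then $z\notin E(y)$. Hence, for some $r$, there is a
$\mu_Y$-neighborhood $V$ of $z$ in $Z_{J'}$ which misses $A_r(y)$ or $B_r(y)$. The $\mu_Y$-neighborhood
$O_r(y)\times V$ of $(y,z)$ misses $A$ or~$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $d\equiv0$, trivial groups will do. Otherwise, let $T$ be the set of all pairs $t=(a,n)$ such that
$a\in\omega^{(I)}$ and $n$ is an integer with $1\le n\le d(a)$, and put $n_t=n$. Let $X$ and $\chi$ be given
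by Lemma~\ref{l3}.

\smallskip
\emph{Step 1: the groups.}
For a countable Boolean group $M$, let $M[X]$ be the group of finitely supported functions $g\colon X\to M$.
We call $g(V)=\sum_{x\in V}g(x)$ the \emph{mass} of a set $V\subset X$, and we write $m\delta_x$ for the
function equal to $m$ at $x$ and to $0$ elsewhere. The subgroups
$$
H_\gamma=\{g:g(V)=0\text{ for all }V\in\gamma\},
$$
where $\gamma$ is a disjoint open cover of $X$, form a base at zero of a linear group topology. The maps
$x\mapsto m\delta_x$ are continuous, the mass of each clopen set is a locally constant function, and
$M[X]^k=M^k[X]$ as topological groups.

Let $\gamma_r$ be the cover by all cells of level $r$. The subgroups $H_{\gamma_r}$ have countable index and
trivial intersection, so they define a coarser separable metrizable group topology $\sigma_0$. The group
$M[X]$ is a countable union of continuous images of boxes with all $C_j=\omega$. By Lemma~\ref{l5}\,(1), it
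is Lindel\"of, and so are its finite powers.

Now let $M$ be a countably infinite Boolean group with a fixed basis, and identify $\bZ_2^r$ with the span of
the first $r$ basis elements. For $t=(a,n)\in T$, consider all families $(M_i)_{i\in I}$ of subgroups
$M_i\subset\bZ_2^{a_i}$. There are finitely many of them, and at least two, since $a\ne0$. List them, with
repetitions, as $(M_{t,c,i})_{i\in I}$, $c\in\omega$, so that the family $(\bZ_2^{a_i})_{i\in I}$ occurs for
$c=0$ and only for $c=0$. We define
$$
G_i=\{g\in M[X]: g(x)\in M_{t,\chi(x),i}\text{ for all }t\in T\text{ and }x\in P_t\}.
$$
Given a cover $\gamma$, each support point of an element $g$ can be moved to a point of $S^0$ within the same
member of $\gamma$ and the same $P_t$. So the elements supported on $S^0$ are dense in $G_i$ and in $M[X]$.
This proves (1) and~(4).

Fix $b\in\omega^{(I)}\setminus\{0\}$, and put $|b|=\sum b_i$ and $M_{t,c}^b=\prod_iM_{t,c,i}^{b_i}$. Then
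$G^b$ is the group of all $g\in M^{|b|}[X]$ such that $g(x)\in M^b_{t,\chi(x)}$ for $x\in P_t$. For
$m\in M^b_{t,0}$, let
$$
C(t,m)=\{c\in\omega: m\in M^b_{t,c}\}.
$$
We say that $m$ is \emph{$t$-full} if $C(t,m)=\{0\}$. For $t=(a,n)$, this means precisely that, for each $i$,
the $b_i$ components of $m$ corresponding to $i$ generate $\bZ_2^{a_i}$. Thus $t$-full elements are nonzero,
and they exist if and only if $a\le b$.

\smallskip
\emph{Step 2: blocks.}
Take pairwise disjoint cells $Q_j\subset P_{t_j}$ and nonzero elements $m_j\in M^b_{t_j,0}$, where
$j=1,\dots,k$ and $k\ge0$. Let $Z$ be the box determined by the cells $Q_j$ and the sets $C_j=C(t_j,m_j)$.
The map
$$
e\colon Z\to G^b,\qquad e(z)=\sum_jm_j\delta_{z_j},
$$
is continuous. It is an embedding, because a clopen set $V\subset Q_j$ contains $z_j$ if and only if
$e(z)(V)\ne0$. We call $e(Z)$ a \emph{block}. There are countably many blocks, and they cover~$G^b$.

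Each block is $\sigma_0$-closed in $G^b$. Indeed, let $g\in G^b$ lie in its closure. Choose $r$ exceeding the
levels of all $Q_j$ so that $\gamma_r$ separates the support points of $g$. Some $e(z)$ has the same masses as
$g$ on all cells of level $r$. It follows that $g=\sum m_j\delta_{x_j}$ with $x_j\in Q_j$, and $x_j\in Z_j$
because $g\in G^b$.

An index $j$ is special exactly when $m_j$ is $t_j$-full. In this case, $t_j=(a,n)$ with $a\le b$, so that
$1\le n\le d(a)\le d(b)$. Consequently,
\begin{equation}
\label{e1}
n(Z)\le d(b),
\end{equation}
and if $d(b)=0$, then there are no special indices. By Lemma~\ref{l5}\,(1), this proves~(3).

\smallskip
\emph{Step 3: extension of $f$ to the group.}
Let $Q\subset P_t$ be a cell, and let $m$ be $t$-full. We construct a continuous map
$w=w_{Q,m}\colon G^b\to\bI_t$ such that
\begin{equation}
\label{e2}
w(g)=f(s)\quad\text{whenever $s\in Q\cap S$ and $g$ coincides with $m\delta_s$ on $Q$.}
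\end{equation}

If $g(Q)\ne m$, put $w(g)=0$. If $g(Q)=m$, we walk down the tree of cells, starting at $Q$. If exactly one
child of the current cell has nonzero mass (which is then $m$), we pass to this child. Otherwise, at least
two children have nonzero mass, and we stop. If the walk stops at a cell $R$, we put $w(g)=\varphi(R)$. If it
never stops, then its cells shrink to a point $s$, and $g(s)=m$ because $g$ has finite support. Since $m$ is
$t$-full, we have $s\in S$, and we put $w(g)=f(s)$. Clearly, \eqref{e2} holds.

If $g(Q)\ne m$ or the walk of $g$ stops, then $w$ is constant on $(g+H_{\gamma_r})\cap G^b$ for large $r$.
Suppose that the walk of $g$ is infinite and leads to $s$. Take a cell $R\subset Q$ which contains $s$ and no
other support point of $g$, and take any $U=U_r(s)$ contained in $R$. As $U$ is open in $X$ and closed in $P$,
the set $U$ and the maximal cells disjoint from $U$ form a disjoint open cover $\gamma$ of $X$. The cell $Q$
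is a union of members of~$\gamma$.

Let $R'\subset Q$ be a cell meeting $U$, and let $R''$ be a child of $R'$ missing $U$. Then $R''\in\gamma$ and
$g(R'')=0$. Indeed, if $R'\subset R$, then $R''$ contains no support points of $g$. Otherwise,
$R'\supsetneq R$, so $R'$ is on the walk of $g$, and $R''$ is not the next cell of this walk.

Now let $h\in(g+H_\gamma)\cap G^b$. Then $h(Q)=m$ and $h(R'')=0$ for all $R''$ as above. By induction, every
cell on the walk of $h$ meets $U$, and so does every child of such a cell which has nonzero $h$-mass. If this
walk stops, then two children of its last cell meet $U$, so the last cell is $x\wedge y$ for some $x,y\in U$.
If it does not stop, then it leads to a point of $U$, since $U$ is closed in $P$. In both cases
$w(h)\in\Lambda(U)$. Since $w(g)\in\Lambda(U)$ and $\diam\Lambda(U_r(s))\to0$, the map $w$ is continuous
at~$g$.

\smallskip
\emph{Step 4: the lower bounds.}
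Let $n$ be an integer with $1\le n\le d(b)$. Put $t=(b,n)$, and choose a $t$-full element $m$. The map
$e(s)=m\delta_s$ embeds the box $S_t$ in $G^b$ as a block, and $w_{P_t,m}\circ e=f$. If $\dim_0G^b<n$, then
Remark~\ref{r1} applied to $w_{P_t,m}$ yields a map whose composition with $e$ contradicts Lemma~\ref{l4}.
Hence $\dim_0G^b\ge n$. For the same reason, $\dim_0S_t\ge n$. The box $S_t$ is normal and $e(S_t)$ is
closed, so $\dim G^b\ge\dim S_t\ge n$.

\smallskip
\emph{Step 5: the upper bound.}
Suppose that $d(b)<\infty$, and let $\mathscr U$ be a finite cozero cover of $G^b$. Let $\mathscr F$ be the
countable family consisting of functions defining the members of $\mathscr U$ and of all maps $w_{Q,m}$. By
Lemma~\ref{l5}\,(3), there is one countable set $Y$ such that $\Phi\circ e$ is $\mu_Y$-continuous for every
$\Phi\in\mathscr F$ and every map $e\colon Z\to G^b$ from Step~2.

Let $\sigma$ be the coarsest topology on $G^b$ which is finer than $\sigma_0$, makes all members of
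$\mathscr F$ continuous, and makes the masses of all sets $U_r(y)\cap Q$ locally constant, where
$y\in Y\cap S$, $r\in\omega$, and $Q$ is a cell. This topology is separable, metrizable, and coarser than the
topology of $G^b$.

Each map $e\colon(Z,\mu_Y)\to(G^b,\sigma)$ is continuous. Its inverse is continuous too. Indeed, the
membership of $z_j$ in a cell or in $U_r(y)$ is determined by the $e(z)$-mass of the intersection of this set
with $Q_j$, and $f(z_j)=w_{Q_j,m_j}(e(z))$ for special $j$ by \eqref{e2}. By Lemma~\ref{l5}\,(2) and
\eqref{e1}, every block has dimension at most $d(b)$ in the topology $\sigma$. The blocks are
$\sigma$-closed, so $\dim(G^b,\sigma)\le d(b)$ by Theorem~\ref{tA}\,(3).

The cover $\mathscr U$ is $\sigma$-open. It therefore has a finite $\sigma$-open refinement of order at most
$d(b)$, and $\sigma$-open sets are cozero in $G^b$. Thus $\dim_0G^b\le d(b)$, which completes the proof
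of~(2).
\end{proof}

\section{With a Metrizable Factor,\\ the Product Inequality Fails by at Most One}

A space $Y$ is \emph{stratifiable} if each open set $V\subset Y$ can be assigned open sets
$V_0\subset V_1\subset\cdots$ so that $\overline{V_m}\subset V=\bigcup_mV_m$ and $V\subset V'$ implies
$V_m\subset V'_m$. Metrizable spaces are stratifiable, and stratifiable spaces are paracompact
(see~\cite{Gru}).

\begin{theorem}
\label{t2}
If $X$ and $Y$ are nonempty spaces and $Y$ is stratifiable, then
$$
\dim_0(X\times Y)\le\dim_0X+\dim Y+1.
$$
\end{theorem}

The proof was suggested by the fact that almost zero-dimensional spaces are at most one-dimensional
\cite{OT,LP}.

\begin{proof}
We may assume that $n=\dim_0X+\dim Y$ is finite. The space $Z=\beta X\times Y\times[0,\infty)$ is
paracompact, being the product of a paracompact space and a $\sigma$-compact locally compact space. By
assertions (1), (3), and (5) of Theorem~\ref{tA}, we have $\dim_0Z=\dim Z\le n+1$.

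Let $\{W_1,\dots,W_k\}$ be a cozero cover of $X\times Y$. Choose a continuous map $\Phi$ from $X\times Y$ to
the standard simplex $\Delta\subset\bR^k$ such that $W_l=\{\Phi_l>0\}$, and put $\varepsilon=1/(2k)$.

For $z\in Y$ and $m\in\omega$, the set $O_m(z)=Y\setminus\overline{(Y\setminus\{z\})_m}$ is an open
neighborhood of $z$. If $V$ is open and $z\notin V$, then $V_m\subset(Y\setminus\{z\})_m$. Hence
\begin{equation}
\label{e3}
O_m(z)\cap V_m\ne\varnothing\quad\text{implies}\quad z\in V.
\end{equation}
For each $m$, take a locally finite partition of unity $(p_{m,z})_{z\in Y}$ on $Y$ such that $p_{m,z}$
vanishes outside $O_m(z)$, and put
$$
\Phi^m(x,y)=\sum_{z\in Y}p_{m,z}(y)\,\Phi(x,z).
$$
Each map $\Phi(\cdot,z)$ extends over $\beta X$. So $\Phi^m$ extends to a continuous map
$\beta X\times Y\to\Delta$, for which we keep the same symbol.

Given $(x,y)\in X\times Y$, choose an open neighborhood $U\times V$ of this point with
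$\diam\Phi(U\times V)\le\varepsilon/2$ and a number $m_0$ with $y\in V_{m_0}$. By \eqref{e3}, we have
$\|\Phi^m-\Phi\|\le\varepsilon/2$ on $U\times V_{m_0}$ for all $m\ge m_0$. Therefore, the sum
$$
\psi=\sum_{m\in\omega}(m+1)\max\Bigl\{0,\ \frac2\varepsilon\|\Phi^m-\Phi\|-1\Bigr\}
$$
is locally finite and defines a continuous function $\psi\colon X\times Y\to[0,\infty)$. At any point where
$\|\Phi^m-\Phi\|\ge\varepsilon$, we have $\psi\ge m+1$.

Define continuous maps $\iota\colon X\times Y\to Z$ and $\Psi\colon Z\to\Delta$ by
$$
\iota(x,y)=(x,y,\psi(x,y)),\qquad
\Psi(\xi,y,u)=\sum_{m\in\omega}\max\{0,1-|u-m|\}\,\Phi^m(\xi,y).
$$
At each point, $\Psi\circ\iota$ is a convex combination of values of maps $\Phi^m$ with $\psi<m+1$. Hence
$\|\Psi\circ\iota-\Phi\|<\varepsilon$. The sets $\{\Psi_l>\varepsilon\}$, $l\le k$, form a cozero cover of
$Z$, and their preimages under $\iota$ lie in the sets $W_l$. Take a finite cozero refinement of this cover
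of order at most $n+1$. Its preimage under $\iota$ is the required refinement of $\{W_1,\dots,W_k\}$.
\end{proof}

\begin{remark}
By Theorem~\ref{t2}, the groups of \cite[Theorem~1]{Sip} satisfy $\dim_0(G_1\times G_2)=1$. They show that
the summand $1$ cannot be omitted, even for groups. Theorem~\ref{t2} also shows that, for $n\ge2$, neither
group in Corollary~\ref{c1} can be made metrizable.
\end{remark}

\section{Free Topological Groups\\ Can Raise Covering Dimension from Zero to Infinity}

By $F(Z)$, $A(Z)$, and $B(Z)$ we denote the free, free Abelian, and free Boolean topological groups of a
space $Z$. In \cite[Theorem~2]{Sip}, it was shown that they may have positive dimension when $\dim Z=0$.

\begin{theorem}
\label{t3}
There is a Lindel\"of space $Z$ with $\dim Z=\dim_0Z=0$ such that both dimensions $\dim$ and $\dim_0$ of each
of the groups $F(Z)$, $A(Z)$, and $B(Z)$ are infinite.
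\end{theorem}

\begin{proof}
Take $G_1$ and $G_2$ from Corollary~\ref{c1} with $n=\infty$, and let $Z$ be their topological sum. Let
$\Gamma$ be any of the three free groups of $Z$. The map $Z\to G_1\times G_2$ which takes $x\in G_1$ to
$(x,0)$ and $y\in G_2$ to $(0,y)$ extends to a continuous homomorphism $\Gamma\to G_1\times G_2$. The
continuous map taking $(x,y)$ to the product of the letters $x$ and $y$ in $\Gamma$ is a right inverse of this
homomorphism. So $G_1\times G_2$ is homeomorphic to a retract of $\Gamma$. Retracts are closed, and it
remains to apply Theorem~\ref{tA}\,(2).
\end{proof}

\section{Subgroups of Strongly Zero-Dimensional Groups\\ Can Have Any Covering Dimension}

\begin{theorem}
\label{t4}
There exist strongly zero-dimensional Boolean groups $W$ and $G$ with linear topologies such that
\begin{enumerate}
\item[\textup{(1)}] $W$ is Lindel\"of in all finite powers and, for each $n\in\omega\cup\{\infty\}$, contains
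a subgroup $H_n$ with $\dim_0H_n=n$\textup;
\item[\textup{(2)}] $G$ contains each $H_n$ as a closed subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t1} with $I=\omega\cup\{\infty\}$ and $d(b)=\max\{i:b_i>0\}$ for $b\ne0$. We obtain groups
$H_n$ with $\dim_0H_n=n$ inside a separable Boolean group $W$ with linear topology which is Lindel\"of in all
finite powers. This gives~(1).

The group $W$ embeds as a topological subgroup in the product $\Pi$ of its quotients by open subgroups. These
quotients are discrete and countable. For each $n$, put
$$
E_n=\Bigl\{(p_j)\in\Pi^\omega:\ p_j=0\text{ for all but finitely many }j,\ \sum_jp_j\in H_n\Bigr\}.
$$
This subgroup is dense in $\Pi^\omega$, because any finite sequence can be extended by one term to a sequence
with sum $0$. The elements of $E_n$ with $p_j=0$ for all $j\ge1$ form a closed subgroup topologically
isomorphic to $H_n$. Therefore, $G=\prod_nE_n$ is a Boolean group with linear topology containing all $H_n$
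as closed subgroups.

The group $G$ is dense in a product of countable discrete spaces. By Theorem~\ref{tD}, each finite cozero
cover of $G$ is the preimage of an open cover of a zero-dimensional second-countable space under a continuous
map. Hence $\dim_0G=0$.
\end{proof}

\begin{remark}
One group cannot serve as both $W$ and $G$, since every closed subgroup of a zero-dimensional Lindel\"of
group is strongly zero-dimensional.
\end{remark}

Theorem~\ref{t1} determines the \v Cech dimension of $G^b$ when $d(b)$ is $0$ or $\infty$. In the other cases
it gives only a lower bound. Each $G^b$ is a countable union of closed normal subspaces, but we have not been
able to make $G^b$ itself normal when $d(b)>0$.

\begin{problem*}
Can the product $G_1\times G_2$ in Corollary~\ref{c1} be made normal for $n\ge1$?
\end{problem*}

\begin{thebibliography}{00}

\bibitem{AK}
R.~D.~Anderson and J.~E.~Keisler,
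``An example in dimension theory,''
Proc. Amer. Math. Soc. \textbf{18}, 709--713 (1967).

\bibitem{A-vM}
A.~V.~Arhangel'skii and J.~van~Mill,
``Some aspects of dimension theory for topological groups,''
Indag. Math. \textbf{29}, 202--225 (2018).

\bibitem{AT}
A.~Arhangel'skii and M.~Tkachenko,
\textit{Topological Groups and Related Structures}
(Atlantis Press/World Sci., Amsterdam--Paris, 2008).

\bibitem{Ch}
M.~G.~Charalambous,
\textit{Dimension Theory: A Selection of Theorems and Counterexamples}
(Springer International, Cham, 2019).

\bibitem{vD}
E.~K.~van~Douwen,
``A technique for constructing honest locally compact submetrizable examples,''
Topol. Appl. \textbf{47}, 179--201 (1992).

\bibitem{EngD}
R.~Engelking,
\textit{Dimension Theory} (North-Holland, Amsterdam; PWN, Warsaw, 1978).

\bibitem{Eng}
R.~Engelking,
\textit{General Topology}, 2nd ed. (Heldermann-Verlag, Berlin, 1989).

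\bibitem{GRS}
P.~M.~Gartside, E.~A.~Reznichenko, and O.~V.~Sipacheva,
``Mal'tsev and retral spaces,''
Topol. Appl. \textbf{80}, 115--129 (1997).

\bibitem{Gru}
G.~Gruenhage,
``Generalized metric spaces,''
in \textit{Handbook of Set-Theoretic Topology} (North-Holland, Amsterdam, 1984), pp.~423--501.

\bibitem{Hat}
Y.~Hattori,
``Dimension and products of topological groups,''
Yokohama Math. J. \textbf{42}, 31--40 (1994).

\bibitem{Kech}
A.~S.~Kechris,
\textit{Classical Descriptive Set Theory} (Springer, New York, 1995).

\bibitem{Kul}
J.~Kulesza,
``The dimension of $X^n$ where $X$ is a separable metric space,''
Fund. Math. \textbf{150}, 43--54 (1996).

\bibitem{LP}
M.~Levin and R.~Pol,
``A metric condition which implies dimension $\le1$,''
Proc. Amer. Math. Soc. \textbf{125}, 269--273 (1997).

\bibitem{Morita}
K.~Morita,
``On the dimension of product spaces,''
Amer. J. Math. \textbf{75}, 205--223 (1953).

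\bibitem{OT}
L.~G.~Oversteegen and E.~D.~Tymchatyn,
``On the dimension of certain totally disconnected spaces,''
Proc. Amer. Math. Soc. \textbf{122}, 885--891 (1994).

\bibitem{Prz-n}
T.~C.~Przymusi\'nski,
``On the notion of $n$-cardinality,''
Proc. Amer. Math. Soc. \textbf{69}, 333--338 (1978).

\bibitem{Prz}
T.~C.~Przymusi\'nski,
``On the dimension of product spaces and an example of M.~Wage,''
Proc. Amer. Math. Soc. \textbf{76}, 315--321 (1979).

\bibitem{Rez}
E.~Reznichenko,
``The product of Lindel\"of groups and $\bR$-factorizability,''
\href{https://arxiv.org/abs/2303.06369}{arXiv:2303.06369 [math.GN]} (2023).

\bibitem{RSW}
L.~R.~Rubin, R.~M.~Schori, and J.~J.~Walsh,
``New dimension-theory techniques for constructing infinite-dimensional examples,''
General Topology Appl. \textbf{10}, 93--102 (1979).

\bibitem{88}
D.~Shakhmatov,
``A survey of current researches and open problems in the dimension theory of topological groups,''
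Questions Answers Gen. Topology \textbf{8}, 101--128 (1990).

\bibitem{Sip2}
O.~Sipacheva,
``A non-$\bR$-factorizable product of $\bR$-factorizable groups,''
\href{https://arxiv.org/abs/2303.08878}{arXiv:2303.08878 [math.GN]} (2023).

\bibitem{Sip}
O.~Sipacheva,
``There are no product and subgroup theorems for the covering dimension of topological groups,''
\href{https://arxiv.org/abs/2507.14889}{arXiv:2507.14889 [math.GN]} (2025).

\bibitem{Ts1}
K.~Tsuda,
``Some examples concerning the dimension of product spaces,''
Math. Japon. \textbf{27}, 177--195 (1982).

\bibitem{Ts2}
K.~Tsuda,
``An $n$-dimensional version of Wage's example,''
Colloq. Math. \textbf{49}, 15--19 (1984).

\bibitem{Wage}
M.~L.~Wage,
``The dimension of product spaces,''
Proc. Nat. Acad. Sci. U.S.A. \textbf{75}, 4671--4672 (1978).

\end{thebibliography}
\end{document}
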